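\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{La}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Planes of symmetric $3\times 3$ matrices and nets of conics over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

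\begin{abstract}
The group $K=\PGL(3,q)$ acts by congruence on the projective space $\PG(5,q)$ of symmetric $3\times3$ matrices over $\F_q$. Lavrauw and Popiel classified its orbits on lines. We classify its orbits on planes, or equivalently the nets of conics in $\PG(2,q)$, for every prime power $q$. The number of orbits is $3q+22$ if $q$ is even, $3q+23$ if $q\equiv1\pmod4$, and $3q+21$ if $q\equiv3\pmod4$. We give one explicit representative of each orbit and determine its stabiliser. We also show that exactly one orbit of planes under the stabiliser of the Segre variety splits under $K$. Planes were the only subspaces of $\PG(5,q)$ still to be classified, so this completes the classification of linear systems of conics over finite fields. Our arguments also apply to algebraically closed fields of every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Set-up and summary of results}
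Let $V$ be the space of $3\times3$ matrices over a field $\F$, and let $V_{\rm s}$ be the subspace of symmetric matrices. Let $G\le\PGL(V)$ be the stabiliser of the Segre variety, generated by transposition and the maps $M\mapsto AMB$ with $A,B\in\GL(3,\F)$. The group $K=\PGL(3,\F)$ acts on $\PG(V_{\rm s})=\PG(5,\F)$ by $M\mapsto DMD^\top$ and preserves the Veronese surface, which consists of the points of rank~$1$. A $G$-orbit of subspaces \emph{splits} if its members inside $\PG(V_{\rm s})$ form more than one $K$-orbit.

Lavrauw and Popiel \cite{LP} proved that over a finite field there are $15$ $K$-orbits of lines. They also found the stabilisers and the $G$-orbits of lines that split. The $K$-orbits of points and hyperplanes are elementary, and those of solids are known \cite{LP,ALP}. We settle the remaining case, that of planes. A plane of $\PG(V_{\rm s})$ is the annihilator of a \emph{net of conics}, that is, of a three-dimensional space of ternary quadratic forms, and we use nets to write down representatives.

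\begin{Thm}\label{main}
Let $q$ be any prime power. The nets in Tables~\ref{tab:sing} and~\ref{tab:smooth} represent each $K$-orbit of planes of $\PG(5,q)$ exactly once. The number of orbits is
\[
n(q)=\begin{cases}3q+22&\text{if $q$ is even,}\\ 3q+23&\text{if } q\equiv1\pmod4,\\ 3q+21&\text{if } q\equiv3\pmod4.\end{cases}
\]
The orders of the stabilisers are given in Table~\ref{tab:stab}.
\end{Thm}

\begin{Thm}\label{split}
Over $\F_q$, exactly one $G$-orbit of planes splits. It contains two $K$-orbits, namely $\cN_5$ and $\cN_5'$ if $q$ is even, and $\cN_6$ and $\cN_6'$ if $q$ is odd. Hence exactly $n(q)-1$ $G$-orbits of planes have symmetric representatives. No $G$-orbit of solids or of hyperplanes of $\PG(V_{\rm s})$ splits.
\end{Thm}

The orbits are determined in Section~\ref{sec:orbits} and the stabilisers in Section~\ref{sec:stabs}. Theorem~\ref{split} is proved in Section~\ref{sec:split}. Section~\ref{sec:closed} treats algebraically closed fields, and Section~\ref{sec:systems} records the consequences for linear systems of conics.

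\subsection{Historical context and comments on the proof}
Nets of conics over $\mathbb C$ and $\mathbb R$ were classified by Wall \cite{Wall}; see \cite{AEI} for a modern treatment and a history. Over finite fields the problem goes back to Wilson \cite{Wilson} in 1914 for $q$ odd, and to Campbell \cite{Campbell} in 1928 for $q$ even. Neither obtained a classification, for reasons explained in \cite{LPS,AL1}.

The closest earlier results are the following. For $q$ odd, Lavrauw, Popiel and Sheekey \cite{LPS} found the $15$ orbits of planes meeting the Veronese surface in a rational point. By duality, these also give the nets containing a rational double line. Their stabilisers are in \cite{LPS2}. For $q$ even, Alnajjarine and Lavrauw found the $15$ orbits of planes meeting the surface in a rational point \cite{AL1}, and the $18$ orbits of nets containing a double line \cite{AL2}. The general problem is described as a longstanding open problem in \cite{AL1}.

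For each $q$, those papers together account for at most $24$ of the $n(q)$ orbits, all in Table~\ref{tab:sing}. We derive these orbits again, because the argument is short and shows how the known lists overlap. Our numbers agree with the $15$, $15$ and $18$ just quoted.

For large $q$, most orbits consist of planes on which the determinant defines a smooth cubic curve. Here we use the classical correspondence, going back to Hesse, between symmetric determinantal representations of a smooth cubic and its line bundles of order two. We take it from Beauville \cite{Beauville} and from Ishitsuka and Ito \cite{II}, who state it over an arbitrary field. Bhargava and Ho \cite{BH} give the corresponding parametrisation of orbits in characteristic other than $2$ and $3$. The Weierstrass and Hesse matrices used below are classical, and sorting cubics over $\F_q$ by their rational flexes is a standard idea \cite{Hirschfeld,Schoof}. What we add for these planes is a list without repetitions, valid in all characteristics. The main step is Proposition~\ref{noflex}, which shows that the orbits with no rational flex are in bijection with $\F_q\setminus\{0,-1,8\}$.

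\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:closed}, $\F=\F_q$ has characteristic $p$ and algebraic closure $k$, and $\varphi$ is the $q$-power Frobenius map. \emph{Rational} means defined over $\F$. A subscript $k$ denotes extension of scalars. We identify a $\varphi$-stable subspace over $k$ with the space of its rational vectors.

\subsection{Planes and nets}
Let $\cQ$ be the space of quadratic forms in $x,y,z$. Pair $\cQ$ with $V_{\rm s}$ by sending $x^2,xy,xz,y^2,yz,z^2$ to the entries $M_{11},M_{12},M_{13},M_{22},M_{23},M_{33}$ of $M$. Then $\la f,uu^\top\ra=f(u)$. If $\ell_v$ is the linear form with coefficient vector $v$, then
\begin{equation}\label{pair}
\la \ell_v\ell_w,M\ra=v^\top Mw .
\end{equation}
The plane of a net $N$ is $\pi=\PG(W)$, where $W=N^\perp$. Two planes are $K$-equivalent if and only if their nets are related by a linear substitution. We write $K_N$ for the common stabiliser of $N$ and $\pi$.

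Base points and double lines are always taken over $k$. Thus a \emph{base point} of $N$ is a common zero of $N$ in $\PG(2,k)$, and a \emph{double line} of $N$ is a non-zero square in $N_k$. Base points correspond to points of rank~$1$ in $\PG(W_k)$. The \emph{cubic} of $N$ is the restriction of the determinant to $W$. We call $N$ \emph{smooth} if its cubic defines a smooth curve $C\subset\pi$, and \emph{singular} otherwise.

\begin{La}\label{smooth}
A net is smooth if and only if it has no base point and no double line.
\end{La}

\begin{proof}
The derivative of $\det$ at $M$ is $M'\mapsto\operatorname{tr}(\operatorname{adj}(M)M')$. It vanishes if $M$ has rank~$1$. If $M$ has rank~$2$ and kernel $\la v\ra$, it is a non-zero multiple of $M'\mapsto v^\top M'v$. By \eqref{pair}, it then vanishes on $W_k$ exactly when $\ell_v^2\in N_k$. It remains to see that each double line $\ell_v^2\in N_k$ gives a singular point. The map $M\mapsto Mv$ sends $W_k$ into the two-dimensional space $v^\perp$, so $Mv=0$ for some non-zero $M\in W_k$, and this $M$ is a singular point.
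\end{proof}

For $q$ odd, the \emph{dual} of $N$ is the net $N^*$ of forms $v\mapsto v^\top Mv$ with $M\in W$. The map $N\mapsto N^*$ is an involution which permutes the $K$-orbits. It interchanges base points and double lines, and $K_{N^*}$ is the transpose of $K_N$.

\subsection{Binary forms}\label{sec:binary}
Put $L=\la x,y\ra$, and let $L^2$ and $L^3$ be the spaces of binary quadratic and cubic forms. Let $\theta_+=0$, and choose $\theta_-\in\F$ such that $t^2+t+\theta_-$ is irreducible. For $\eps=\pm1$ put
\[
A_\eps=\F[\alpha]/(\alpha^2+\alpha+\theta_\eps),\qquad u=y-\alpha x,\qquad g_\eps=u\bar u=y^2+xy+\theta_\eps x^2 ,
\]
where the bar is conjugation in $A_\eps$. Every binary quadratic form with distinct zeros is equivalent to $g_+$ or $g_-$.

The similarities of $g_\eps$ are the maps $u\mapsto tu$ and $u\mapsto t\bar u$ with $t\in A_\eps^\times$. Every element of $\F^\times$ occurs as a multiplier, and there are $2(q-\eps)$ isometries. The group $J_\eps=A_\eps^\times/\F^\times$ is cyclic of order $q-\eps$, and it acts regularly on the points of $\PG(1,q)$ at which $g_\eps\ne0$.

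\subsection{Smooth cubics}
A basis of $W$ gives a symmetric matrix $M(X,Y,Z)$ of linear forms. If $N$ is smooth, define a sheaf $\eta$ on $C$ by the exact sequence
\begin{equation}\label{res}
0\longrightarrow\cO_\pi(-2)^3\stackrel{M}{\longrightarrow}\cO_\pi(-1)^3\longrightarrow\eta\longrightarrow0 .
\end{equation}
We use the cubic case of \cite[Proposition~4.2]{Beauville}, as stated in \cite[Proposition~2.2]{II}.

\begin{Pro}\label{theta}
Let $C$ be a smooth plane cubic over any field. Consider the symmetric $3\times3$ matrices of linear forms whose determinant defines $C$, up to $M\mapsto cDMD^\top$ with $c$ a non-zero scalar and $D$ invertible. The map $M\mapsto\eta$ is a bijection from these classes to the isomorphism classes of line bundles of order exactly two on $C$.
\end{Pro}

By \eqref{res}, the map $P\mapsto\ker M(P)$ from $C$ to $\PG(2,k)$ is given by the complete linear system of the degree~$3$ bundle $\eta(1)$. Its image is therefore a smooth cubic.

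\begin{La}\label{restrict}
Let $N$ and $N'$ be smooth nets. Restriction to $\pi$ is a bijection from the elements of $K$ taking $\pi$ to $\pi'$ onto the rational projectivities $\pi\to\pi'$ taking $(C,\eta)$ to $(C',\eta')$. The same holds over $k$.
\end{La}

\begin{proof}
Surjectivity follows from Proposition~\ref{theta}. If $D$ fixes $\pi$ pointwise, then $D^\top$ fixes the kernel of every point of $C$. These kernels form a smooth cubic, so $D$ is scalar.
\end{proof}

We also use the following standard facts (see \cite{Silverman}). With a flex as origin, the flexes of $C$ are its $3$-torsion points. There are nine if $p\ne3$. If $p=3$ there are three or one, according as $C$ is ordinary or supersingular. The translations by these points are projectivities and preserve $\eta$, since $\eta$ has degree~$0$. By Lemma~\ref{restrict} they form a normal subgroup $\Lambda$ of the stabiliser $\Gamma$ of $N_k$ in $\PGL(3,k)$. The group $\Lambda$ acts regularly on the flexes.

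Finally, $\Gamma$ is finite, and the Lang--Steinberg theorem \cite[Theorem~21.11]{MT} gives the following.
\begin{itemize}
\item[(LS)] The $K$-orbits of nets that are equivalent to $N$ over $k$ correspond to the orbits of $\Gamma$ on itself under $\gamma\mapsto\sigma\gamma\varphi(\sigma)^{-1}$, with isomorphic stabilisers. In particular, there are $|K|$ such nets in total.
\end{itemize}

\section{Plane orbits over a finite field}\label{sec:orbits}

We sort singular nets by their number of base points, and smooth nets by whether $C$ has a rational flex. The tables use the following notation.

\begin{Def}\label{notation}
The sign $\eps$ takes both values $\pm1$ unless it is specified, and $j$ ranges over $\{1,2,3\}$.
\begin{itemize}
\item[(a)] $\delta\in\F$ is a fixed non-square ($q$ odd), and $\omega\in\F$ is a fixed non-cube ($q\equiv1\bmod3$). If $q\equiv\eps\pmod3$, then $\beta_0\in A_\eps^\times$ is a fixed element whose image in $J_\eps$ is not a cube.
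\item[(b)] $\ell_1,\ell_2,\ell_3$ are independent linear forms over $k$, on which $\varphi$ induces a permutation of order $j$.
\item[(c)] For $q$ even, $m_1,m_2$ is a basis of $L_k$ such that $\varphi$ induces a permutation of order $j$ on $\{m_1,m_2,m_1+m_2\}$.
\item[(d)] For $0\ne g\in L^2$ and $f\in L^3$, we put $N(g,f)=\la g,\,xz+h_1,\,yz+h_2\ra$, where $h_1,h_2\in L^2$ are any forms with $f=yh_1-xh_2$.
\item[(e)] With $e=0$ for $q$ odd and $e=1$ for $q$ even,
\[
\cW(a,b)=\la xy,\ x^2-yz,\ z^2+exz-ax^2+by^2\ra .
\]
\item[(f)] Identify $\F^3$ with $\F_{q^3}$, with trace $\Tr$ and norm $\Nm$ to $\F$. For $c\in\F_{q^3}^\times$, let $H(c)$ be the net of quadratic forms $w\mapsto\Tr\big(t(w^2+cw^{q+q^2})\big)$, $t\in\F_{q^3}$.
\end{itemize}
\end{Def}

Bases as in (c) exist. For $j=1$ take $x,y$, and for $j=2$ take $u,\bar u$ with $\eps=-1$. For $j=3$ take $m_1=rx+r^2y$ and $m_2=\varphi(m_1)$, where $0\ne r\in\F_{q^3}$ has trace zero.

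\begin{table}[t]
\begin{tabular}{lllc}
\toprule
Orbit & Net & Condition & Base points\\
\midrule
$\cN_1$ & $\la x^2,xy,xz\ra$ & & $\infty$\\
$\cN_2$ & $\la x^2,xy,y^2\ra$ & & 1\\
$\cN_3$ & $\la x^2,xy,xz+y^2\ra$ & & 1\\
$\cN_4$ & $\la z^2,xz,xy\ra$ & & 2\\
$\cN_5$ & $\la x^2,y^2,xz\ra$ & & 1\\
$\cN_5'$ & $\la x^2,xy+y^2,xz\ra$ & $q$ even & 1\\
$\cN_6$ & $\la xy,x^2-y^2,xz\ra$ & & 1\\
$\cN_6'$ & $\la xy,x^2-\delta y^2,xz\ra$ & $q$ odd & 1\\
$\cN_7^j$ & $\la\ell_1\ell_2,\ell_2\ell_3,\ell_3\ell_1\ra$ & & 3\\
$\cN_8^\eps$ & $\la xz,yz,g_\eps+z^2\ra$ & & 2\\
$\cN_9^\eps$ & $\la z^2,xz,g_\eps\ra$ & & 2\\
$\cN_{10}^\eps$ & $N(g_\eps,u^3+\bar u^3)$ & & 1\\
$\cN_{10}'$ & $N(g_\eps,\beta_0u^3+\bar\beta_0\bar u^3)$ & $p\ne3$, $\eps\equiv q\pmod 3$ & 1\\
$\cN_{11}$ & $\la x^2,xz+y^2,yz\ra$ & & 1\\
$\cN_{11}'$ & $\la x^2,xz+y^2+xy,yz\ra$ & $p=3$ & 1\\
\midrule
Duals & of $\cN_7^j$, $\cN_8^\eps$, $\cN_{10}^\eps$ and (if $p\neq3$) $\cN_{10}'$ & $q$ odd & 0\\
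\midrule
$\cN_{12}$ & $\la x^2,y^2,z^2\ra$ & $q$ even & 0\\
$\cN_{13}$ & $\la x^2,y^2,z^2+xy\ra$ & $q$ even & 0\\
$\cN_{14}$ & $\la x^2,y^2,z^2+xz\ra$ & $q$ even & 0\\
$\cN_{15}^j$ & $\la z^2,m_1^2+m_1z,m_2^2+m_2z\ra$ & $q$ even & 0\\
$\cN_{16}$ & $\la z^2,x^2+xz,y^2+xy\ra$ & $q$ even & 0\\
$\cN_{17}$ & $\la z^2,y^2+xz,x^2+xy\ra$ & $q$ even & 0\\
\bottomrule
\end{tabular}
\smallskip
\caption{The singular nets: $26$ orbits if $p\ne3$, and $25$ if $p=3$. Base points are counted over $k$.}\label{tab:sing}
\end{table}

\begin{table}[t]
\begin{tabular}{lll}
\toprule
Net & Parameters & Number of orbits\\
\midrule
$\cW(1,t)$, $\cW(\delta,\delta^2t)$ & $q$ odd, $t\in\F\setminus\{0,\frac14\}$ & $2(q-2)$\\
$\cW(0,b)$ & $q$ odd, $b\in\F^\times/\F^{\times4}$ & $\gcd(4,q-1)$\\
$\cW(0,b)$, $\cW(\theta_-,b)$ & $q$ even, $b\in\F^\times$ & $2(q-1)$\\
$\cH_\lambda$ & $\lambda\in\F\setminus\{0,-1,8\}$ & $q-3$ if $p>3$; $q-2$ if $p\le3$\\
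\bottomrule
\end{tabular}
\smallskip
\caption{The smooth nets. If $q\equiv1\pmod3$ and $\lambda$ is a cube, then $\cH_\lambda=\la x^2+\lambda yz,\ y^2+\omega zx,\ z^2+\omega^{-1}xy\ra$. Otherwise $\cH_\lambda=H(c)$, for any $c$ with $\Nm(c)=\lambda$.}\label{tab:smooth}
\end{table}

\subsection*{Nets with at least three base points}
If three base points are collinear, then $N_k$ consists of the multiples of one linear form. This form is unique up to a scalar, so it may be taken to be rational, and we obtain $\cN_1$.

Otherwise $N_k$ consists of all forms vanishing at three non-collinear points. Thus $N_k=\la\ell_1\ell_2,\ell_2\ell_3,\ell_3\ell_1\ra$, and there are no further base points. We may scale the $\ell_i$ so that $\varphi$ permutes them. If two such triples are permuted in the same way, then the linear map taking one to the other commutes with $\varphi$, so it is rational. The order $j$ of the permutation is therefore a complete invariant, and we obtain $\cN_7^j$.

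\subsection*{Nets with two base points}
The base points span a rational line, say $z=0$. On this line they are the zeros of a form $g\in L^2$ equivalent to $g_\eps$. The restriction of $N$ to the line is $\la g\ra$. The kernel of restriction is $zL_R$, where $L_R$ is the space of linear forms vanishing at some rational point $R$. The line, the sign $\eps$ and the point $R$ are determined by $N$.

If $R$ is not on the line, take $R=(0,0,1)$. Then $N=\la xz,yz,g+cz^2\ra$, and $c\ne0$ because $R$ is not a base point. A similarity of $g$ makes $c=1$, and we obtain $\cN_8^\eps$.

If $R$ is on the line, take $R=(0,1,0)$. Then $N=\la z^2,xz,g+zm\ra$ with $m\in L$. The substitution
\begin{equation}\label{transl}
x\mapsto x+az,\qquad y\mapsto y+bz,\qquad z\mapsto z
\end{equation}
adds $a\,\partial_xg+b\,\partial_yg$ to $m$. The two derivatives form a basis of $L$, also when $p=2$, so we may assume that $m=0$. If $g(R)=0$, we may take $g=xy$ and obtain $\cN_4$. If $g(R)\neq0$, the transitivity of $J_\eps$ gives $\cN_9^\eps$.

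\subsection*{Nets with one base point}
The base point is rational, say $P=(0,0,1)$, so $N\le L^2\oplus zL$. Any equivalence between two such nets fixes $P$. It is thus a substitution of the form
\begin{equation}\label{KP}
(x,y)\mapsto(h(x),h(y)),\quad z\mapsto z+\ell\qquad(h\in\GL(L),\ \ell\in L),
\end{equation}
up to a scalar. Put $N_0=N\cap L^2$. If $\dim N_0=3$, then $N=\cN_2$.

\smallskip
\emph{Suppose that $\dim N_0=2$.} Then we may write $N=N_0+\la xz+h_1\ra$ with $h_1\in L^2$, and $\la x\ra$ is determined by $N$. If $N_0=xL$, then $h_1\notin xL$, since otherwise there is a line of base points. This gives $\cN_3$.

If $N_0\ne xL$, then $N_0+xL=L^2$, so a substitution $z\mapsto z+\ell$ makes $h_1=0$. The forms in $N_0$ have no common zero, as this would give a second base point. The space $N_0\cap xL$ has dimension one, and there are two possibilities.
\begin{itemize}
\item It is $\la x^2\ra$. Then $N_0=\la x^2,y^2+bxy\ra$. For $q$ odd, completing the square gives $\cN_5$. For $q$ even we obtain $\cN_5$ if $b=0$ and $\cN_5'$ if $b\ne0$. These are inequivalent, because $N_0$ consists of squares only in the first case.
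\item It is $\la xy\ra$, for a suitable choice of $y$. Then $N_0=\la xy,x^2-\gamma y^2\ra$ with $\gamma\ne0$. Since $\la x\ra$ and $\la y\ra$ are determined by $N$, the square class of $\gamma$ is a complete invariant. This gives $\cN_6$ and $\cN_6'$.
\end{itemize}

\emph{Suppose that $N_0=\la g\ra$.} Then $N/N_0=\{mz+\psi(m):m\in L\}$ for a linear map $\psi:L\to L^2/\la g\ra$. Put
\[
f=y\psi(x)-x\psi(y)\in L^3/gL .
\]
The map $\psi\mapsto f$ is a surjection from a space of dimension four to a space of dimension two. Its kernel contains the two-dimensional space of maps $m\mapsto m\ell$ with $\ell\in L$, so it equals that space. These are precisely the changes in $\psi$ produced by $z\mapsto z+\ell$.

The element $h$ in \eqref{KP} acts on $f$ naturally up to the factor $\det h^{-1}$, and scalar $h$ rescale $f$ arbitrarily. The base points other than $P$ correspond to the common zeros of $g$ and $f$, so there is no such zero. We conclude that the orbits of these nets $N(g,f)$ correspond to the $\PGL(L)$-orbits of pairs $(\la g\ra,\la f\ra)$ with no common zero, where $f$ is taken modulo $gL$. The stabilisers correspond as well.

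If $g=g_\eps=u\bar u$, then $f\equiv\beta u^3+\bar\beta\bar u^3$ for a unique $\beta\in A_\eps^\times$, and $\la f\ra$ is the image of $\beta$ in $J_\eps$. The similarities of $g$ act on $J_\eps$ by
\begin{equation}\label{nodal}
\beta\mapsto t^3\beta\quad\text{and}\quad\beta\mapsto t^3\beta^{-1}\qquad(t\in J_\eps).
\end{equation}
The cubes form one orbit, $\cN_{10}^\eps$. If $3$ divides $q-\eps$, the non-cubes form one more, $\cN_{10}'$.

If $g=x^2$, then we may take $f=y^3+bxy^2$. The substitution $x\mapsto x$, $y\mapsto ry+sx$ acts by
\begin{equation}\label{cusp}
b\mapsto(b+3s)/r .
\end{equation}
This gives $\cN_{11}$, and also $\cN_{11}'$ when $p=3$.

We have now found all nets with a base point. For every $q$ they form $18$ orbits.

\subsection*{Singular nets without base points, $q$ odd}
By Lemma~\ref{smooth}, these are the duals of the nets with a base point and no double line. A double line passes through every base point. It follows that the nets labelled $7$, $8$ and $10$ have none. The nets $\cN_6$ and $\cN_6'$ have the double line $(x+\sqrt\gamma\,y)^2$, and in all the other cases a double line appears in Table~\ref{tab:sing}. We obtain $8$ orbits if $p\ne3$, and $7$ if $p=3$.

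\subsection*{Singular nets without base points, $q$ even}
The squares form the subspace $\cQ_0=\la x^2,y^2,z^2\ra$ of $\cQ$, and $d=\dim(N\cap\cQ_0)$ is positive by Lemma~\ref{smooth}. If $d=3$, then $N=\cN_{12}$.

\smallskip
\emph{Suppose that $d=2$.} As $(0,0,1)$ is not a base point, we may write $N=\la x^2,y^2,z^2+axy+zm\ra$ with $m\in L$ and $(a,m)\ne(0,0)$. Equivalences have the form \eqref{KP}, so they preserve the condition $m=0$. If $m=0$, scaling gives $\cN_{13}$. Otherwise take $m=x$. Then $z\mapsto z+ay$ gives $\cN_{14}$.

\smallskip
\emph{Suppose that $d=1$}, say $N\cap\cQ_0=\la z^2\ra$. The quotient $\cQ/\cQ_0$ is the exterior square of $\la x,y,z\ra$, and the image of $N$ in it has dimension two. Hence $N+\cQ_0=\ell\la x,y,z\ra+\cQ_0$ for a linear form $\ell$, unique up to a scalar.

First let $\la\ell\ra=\la z\ra$. Since there is no base point, the restriction of $N$ to $z=0$ is all of $\la x^2,y^2\ra$. So
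\[
N=\la z^2\ra+\{m^2+z\psi(m):m\in L\},
\]
where $\psi:L\to L$ is additive and $\psi(tm)=t^2\psi(m)$. It is bijective because $d=1$. The substitutions \eqref{transl} fix $N$, and $\GL(L)$ acts on $\psi$ by conjugation. By Lang's theorem, the semilinear extension of $\psi$ to $L_k$ fixes a basis $m_1,m_2$. Its non-zero fixed vectors are then $m_1$, $m_2$ and $m_1+m_2$, and $\varphi$ permutes them. As in the case of $\cN_7^j$, the order $j$ of this permutation is a complete invariant. We obtain $\cN_{15}^j$.

Now let $\ell=x$. Then $N=\la z^2,xz+m^2,xy+n^2\ra$ with $m,n\in L$, and $m\ne0$ because there is no base point. The spaces $\la x\ra$, $\la z\ra$ and $\la z^2,xz+m^2\ra$ are determined by $N$, so the following two cases are inequivalent.
\begin{itemize}
\item If $m\in\la x\ra$, scale $z$ so that $m=x$. As $(0,1,0)$ is not a base point, we may scale $y$ so that the third form is $xy+y^2+ax^2$. Then $y\mapsto y+az$ gives $\cN_{16}$.
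\item If $m\notin\la x\ra$, take $y=m$. The third form is $xy+ax^2+by^2$, with $a\neq0$ because $(1,0,0)$ is not a base point. The substitution $y\mapsto y+bz$ removes $b$, and $x\mapsto x/a$, $z\mapsto az$ then gives $\cN_{17}$.
\end{itemize}
There are $8$ orbits in this case, and Table~\ref{tab:sing} is complete.

\subsection*{Smooth nets with a rational flex}
The plane of $\cW(a,b)$ is given by the matrix
\[
M=\begin{bmatrix}X&0&Y\\0&-Z&X\\Y&X&aX+bZ-eY\end{bmatrix},\qquad
\det M=Y^2Z+eXYZ-X^3-aX^2Z-bXZ^2 .
\]
The curve $E_{a,b}:\det M=0$ is smooth if and only if $b(a^2-4b)\ne0$ for $q$ odd, or $b\neq0$ for $q$ even. It then has the flex $O=(0,1,0)$ and the point $T=(0,0,1)$ of order two. On $Z=1$, the kernel of $M$ is spanned by $(Y/X,-X,-1)$. This vector has no zeros, and its polar divisor is $2O+T$. Hence $\eta(1)\cong\cO(2O+T)$, that is, $\eta\cong\cO(T-O)$.

\begin{Pro}\label{flex}
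Every smooth net with a rational flex is equivalent to some $\cW(a,b)$. The nets $\cW(a,b)$ and $\cW(a',b')$ are equivalent if and only if, for some $r\in\F^\times$ or $s\in\F$,
\[
(a',b')=(r^2a,r^4b)\quad(q\text{ odd}),\qquad(a',b')=(a+s^2+s,b)\quad(q\text{ even}).
\]
The stabiliser of $\cW(a,b)$ is $E_{a,b}(\F)[3]\rtimes C_m$, where $m=4$ if $q\equiv1\pmod4$ and $a=0$, and $m=2$ otherwise.
\end{Pro}

\begin{proof}
Let $O$ be a rational flex of $C$, and write $\eta\cong\cO(T-O)$. Then $T$ is a rational point of order two. Put $(C,O)$ in Weierstrass form with $T$ at the origin, so that the equation is $Y^2+a_1XY=X^3+aX^2+bX$. For $q$ odd we can make $a_1=0$. For $q$ even, smoothness forces $a_1\ne0$, and we can make $a_1=1$. The first claim now follows from Lemma~\ref{restrict}.

The rational elements of $\Lambda$ act regularly on the rational flexes. By Lemma~\ref{restrict}, it therefore suffices to find the rational isomorphisms that preserve $O$ and $T$. They have the form $(X,Y)\mapsto(r^2X,r^3Y+sr^2X)$. Preservation of $a_1=e$ forces $s=0$ for $q$ odd, and $r=1$ for $q$ even. This gives the stated equivalences and the group $C_m$.
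\end{proof}

The first three rows of Table~\ref{tab:smooth} follow. The same proof works over $k$, where a flex always exists. It shows that $\Gamma=\Lambda\rtimes C_m$ with $m\in\{2,4\}$, and that the involution of $C_m$ inverts $\Lambda$.

\subsection*{Smooth nets with no rational flex}
Every involution in $\Gamma$ fixes exactly one flex, which is rational if the involution is. Every element of odd order in $\Gamma$ lies in $\Lambda$. Hence
\begin{equation}\label{odd}
\text{if $C$ has no rational flex, then $K_N$ is the group of rational elements of $\Lambda$.}
\end{equation}

We call three independent lines $x_0,x_1,x_2$ over $k$ a \emph{Hesse triangle} of $N$ if
\begin{equation}\label{hesse}
N_k=\la x_0^2+c_0x_1x_2,\ x_1^2+c_1x_2x_0,\ x_2^2+c_2x_0x_1\ra\qquad(c_i\in k^\times).
\end{equation}
The substitution $x_i\mapsto t_ix_i$ multiplies $c_i$ by $t_0t_1t_2/t_i^3$. Thus $\lambda=c_0c_1c_2$ depends only on $N$ and the triangle. The plane of \eqref{hesse} is given by
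\[
X_0M_0+X_1M_1+X_2M_2=\begin{bmatrix}-c_0X_0&X_2&X_1\\X_2&-c_1X_1&X_0\\X_1&X_0&-c_2X_2\end{bmatrix},
\]
and its cubic is
\[
c_0X_0^3+c_1X_1^3+c_2X_2^3+(2-\lambda)X_0X_1X_2 .
\]
This cubic is smooth if and only if $(2-\lambda)^3+27\lambda=-(\lambda+1)^2(\lambda-8)$ is non-zero. Its flexes are then its points on the three \emph{sides} $X_i=0$, and each flex lies on just one side.

We call a Hesse triangle \emph{split} if $\varphi$ fixes its three lines, and \emph{cyclic} if $\varphi$ permutes them cyclically. The sides are permuted in the same way as the lines. So a smooth net with a cyclic Hesse triangle has no rational flex.

The net $H(c)$ has the cyclic Hesse triangle $x_i=w^{q^i}$, with $c_i=c^{q^i}$ and $\lambda=\Nm(c)$. Conversely, $K$ is transitive on triangles of three conjugate lines, so every net with a cyclic Hesse triangle is equivalent to some $H(c)$. The stabiliser $S$ in $K$ of the triangle $x_i=w^{q^i}$ consists of the maps $w\mapsto tw^{q^i}$, and has order $3(q^2+q+1)$.

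\begin{La}\label{cyclic}
Let $\lambda\in\F^\times$. If $q\not\equiv1\pmod3$ or $\lambda$ is not a cube, then $S$ is transitive on the nets $H(c)$ with $\Nm(c)=\lambda$, with stabilisers of order $3$. Otherwise each of these nets has a stabiliser of order $9$ in $S$.
\end{La}

\begin{proof}
Let $J$ be the kernel of $\Nm$, a cyclic group of order $q^2+q+1$. The substitution $w\mapsto w^q$ replaces $c$ by a conjugate. The substitution $w\mapsto tw$ multiplies $c$ by $t^{q^2+q-2}=(t^{q-1})^{q+2}$. Now $t^{q-1}$ ranges over $J$, and $\gcd(q+2,|J|)=\gcd(3,q-1)$.

If $q\not\equiv1\pmod3$, the maps $w\mapsto tw$ are therefore transitive on $cJ$. Otherwise their orbits are the three cosets of $J^3$ in $cJ$. The elements $c$ and $c^q$ lie in the same coset if and only if $c^{(q-1)|J|/3}=1$, that is, if and only if $\lambda$ is a cube. So the $S$-orbit of $H(c)$ has size $|J|/3$ if $\lambda$ is a cube, and size $|J|$ if not.
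\end{proof}

\begin{La}\label{triangles}
Let $N$ be smooth and $p\ne3$. There is a $\varphi$-equivariant bijection between the Hesse triangles of $N$ and the subgroups $B$ of order $3$ in $\Lambda$. The three sides cut out the three orbits of $B$ on the flexes.
\end{La}

\begin{proof}
Let $\zeta\in k$ have order $3$. Given a Hesse triangle, the substitution $x_i\mapsto\zeta^ix_i$ preserves $N_k$ and each side. It has odd order, so it generates a subgroup $B$ of $\Lambda$. The triangle is recovered from $B$ as its set of fixed lines.

Conversely, represent a generator of $B$ by a matrix $D$ with $D^3=I$. It fixes no point of $C$, so it fixes no line of $\pi$ pointwise. Hence each of $1,\zeta,\zeta^2$ occurs once as an eigenvalue on $W_k$. Suppose that $D$ has a repeated eigenvalue, say $D=\operatorname{diag}(1,1,\zeta)$. Then the $\zeta^2$-eigenspace of $D$ on symmetric matrices is spanned by a matrix of rank~$1$, which lies in $W_k$. This contradicts Lemma~\ref{smooth}.

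We may therefore take $D=\operatorname{diag}(1,\zeta,\zeta^2)$. Its eigenspaces on $\cQ_k$ are $\la x_i^2,x_{i+1}x_{i+2}\ra$, with indices modulo~$3$, and $N_k$ meets each of them in dimension one. Since $N$ has no base point and no double line, it has the form \eqref{hesse}.
\end{proof}

\begin{Pro}\label{noflex}
The nets $\cH_\lambda$ with $\lambda\in\F\setminus\{0,-1,8\}$ represent each orbit of smooth nets with no rational flex exactly once. The stabiliser of $\cH_\lambda$ is $C_3\times C_3$ if $q\equiv1\pmod3$ and $\lambda$ is a cube, and is $C_3$ otherwise.
\end{Pro}

\begin{proof}
\emph{Suppose first that $p\ne3$}, and let $N$ be a smooth net with no rational flex. Identify the set of flexes with $\Lambda\cong\F_3^2$ by choosing an origin. Then $\varphi$ acts on the flexes as $P\mapsto\Phi P+P_0$, where $\Phi$ is its action on $\Lambda$. There is no fixed point, so $P_0\notin\operatorname{im}(\Phi-1)$. By \eqref{odd}, $K_N=\ker(\Phi-1)$. Since $\Lambda$ is abelian, $K_N$ preserves every Hesse triangle.

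By Lemma~\ref{triangles}, the split and cyclic Hesse triangles correspond to the subgroups $B$ of order $3$ that contain $\operatorname{im}(\Phi-1)$. The triangle is split if $P_0\in B$, and cyclic if $P_0\notin B$. There are thus two cases.
\begin{itemize}
\item[(I)] $\Phi\ne1$. Then $|K_N|=3$, and $N$ has exactly one cyclic Hesse triangle and no split one.
\item[(II)] $\Phi=1$. Then $|K_N|=9$, and $N$ has exactly one split Hesse triangle.
\end{itemize}
In each case, the parameter $\lambda$ of the distinguished triangle is an invariant of $N$.

A smooth net $H(c)$ has no rational flex, and its stabiliser lies in $S$. By Lemma~\ref{cyclic}, it falls under (I) exactly when $q\not\equiv1\pmod3$ or $\lambda$ is not a cube, and then $\lambda$ determines its orbit. This settles case~(I).

In case (II), the element $\operatorname{diag}(1,\zeta,\zeta^2)$ attached to the split triangle is rational, so $q\equiv1\pmod3$. Let $q\equiv1\pmod 3$, and consider any smooth net \eqref{hesse} with rational $x_i$ and $c_i$. The flexes on the side $X_0=0$ satisfy $c_1X_1^3+c_2X_2^3=0$, and similarly for the other sides. So there is no rational flex if and only if $c_0,c_1,c_2$ lie in three different cube classes. When this holds, the net falls under (II), because it has a split triangle.

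Permute the variables so that $c_i\in\omega^i\F^{\times3}$. Then $\lambda$ is a cube, and $(\lambda,\omega,\omega^{-1})=(c_0t_0^{-3},c_1t_1^{-3},c_2t_2^{-3})$ for some $t_i\in\F^\times$ with $(t_0t_1t_2)^3=1$. Multiplying $t_0$ by a cube root of unity, we may assume that $t_0t_1t_2=1$. The substitution $x_i\mapsto t_ix_i$ then gives $\cH_\lambda$. Every cube $\lambda\ne0,-1,8$ occurs, so case (II) is settled.

\smallskip
\emph{Now suppose that $p=3$.} By Lemma~\ref{cyclic}, each of the $q-2$ values $\lambda\ne0,-1$ gives one orbit of nets $H(c)$. These nets have no rational flex, and their stabilisers have order $3$ by \eqref{odd} and Lemma~\ref{cyclic}.

We claim that $\lambda$ is an invariant. The sides $X_i=0$ are now the three flex tangents of $C$, so $N$ determines the set of points $\la M_0\ra,\la M_1\ra,\la M_2\ra$. Over $k$ we may rescale the variables so that $c_0=c_1=c_2=\mu$, where $\mu^3=\lambda$. Then
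\[
M_1M_0^{-1}M_1M_2^{-1}=\operatorname{diag}(-\mu,-\mu,\mu^{-2}),
\]
and the ratio of the repeated eigenvalue to the simple one is $-\lambda\neq1$. This ratio is unchanged if the $M_i$ are permuted, rescaled, or replaced by $DM_iD^\top$. The claim follows.

It remains to show that there are at most $q-2$ orbits with no rational flex. Over $k$, such a net $N$ is equivalent to some $\cW(a,b)$. We have $a\ne0$, since $E_{0,b}$ is supersingular and a unique flex would be rational. By Proposition~\ref{flex} over $k$, the element $t=b/a^2$ is a complete invariant of $N_k$. It is therefore fixed by $\varphi$, and lies in $\F\setminus\{0,\frac14\}$.

For each of these $q-2$ values of $t$, the group $\Gamma$ of $\cW(1,t)$ is $\Sym_3$. Every automorphism of $\Sym_3$ is inner, so (LS) gives three $K$-orbits with invariant $t$. Two of them are represented by $\cW(1,t)$ and $\cW(\delta,\delta^2t)$, which have rational flexes. This leaves one orbit for each $t$, as required.
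\end{proof}

This completes Table~\ref{tab:smooth}. For $q$ even, the total number of orbits is $26+2(q-1)+(q-2)=3q+22$. For $q$ odd, the singular nets and the nets $\cH_\lambda$ together give $q+23$ orbits, whether or not $p=3$. The total is then $3q+19+\gcd(4,q-1)$. This proves the first two assertions of Theorem~\ref{main}.

\section{Plane stabilisers over a finite field}\label{sec:stabs}

The stabilisers of the smooth nets are given by Propositions~\ref{flex} and~\ref{noflex}, and dual nets have isomorphic stabilisers. For the remaining nets, $K_N$ preserves the data that were attached to $N$ in Section~\ref{sec:orbits}. We use this to list its elements. The orders are collected in Table~\ref{tab:stab}.

\begin{table}[t]
\small
\begin{tabular}{lll}
\toprule
Orbits & Orders of the stabilisers & Total number of planes\\
\midrule
$\cN_1$, $\cN_2$ & $q^3(q-1)(q^2-1)$ & $2\nu$\\
$\cN_3$ & $q^3(q-1)$ & $(q^2-1)\nu$\\
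$\cN_4$ & $q(q-1)^2$ & $q^2(q+1)\nu$\\
$\cN_5$ ($q$ odd) & $q(q-1)^2$ & $q^2(q+1)\nu$\\
$\cN_5$, $\cN_5'$ ($q$ even) & $q^2(q-1)^2$,\ \ $q^2(q-1)$ & $q^2(q+1)\nu$\\
$\cN_6$, $\cN_6'$ & $\gcd(2,q-1)\,q(q-1)$ & $q^2(q^2-1)\nu$\\
$\cN_7^1$, $\cN_7^2$, $\cN_7^3$ & $6(q-1)^2$,\ \ $2(q^2-1)$,\ \ $3\nu$ & $q^6$\\
$\cN_8^\eps$ & $2(q-\eps)$ & $q^4(q^3-1)$\\
$\cN_9^\eps$ & $2q(q-1)$ & $q^2(q^2-1)\nu$\\
$\cN_{10}^\eps$, $\cN_{10}'$ & $2\gcd(3,q-\eps)$,\ \ $3$ & $|K|$\\
$\cN_{11}$ ($p\ne3$) & $q-1$ & $q^3(q^2-1)\nu$\\
$\cN_{11}$, $\cN_{11}'$ ($p=3$) & $q(q-1)$,\ \ $q$ & $q^3(q^2-1)\nu$\\
\midrule
Duals ($q$ odd) & as for $\cN_7$, $\cN_8$, $\cN_{10}$ & $q^6+q^4(q^3-1)+|K|$\\
$\cN_{12}$, $\cN_{13}$, $\cN_{14}$ ($q$ even) & $|K|$,\ \ $q^3(q^2-1)$,\ \ $q^2(q-1)$ & $q^3+q(q+1)(q^3-1)$\\
$\cN_{15}^1$, $\cN_{15}^2$, $\cN_{15}^3$ ($q$ even) & $6q^2$,\ \ $2q^2$,\ \ $3q^2$ & $|K|/q^2$\\
$\cN_{16}$, $\cN_{17}$ ($q$ even) & $q$,\ \ $1$ & $|K|/q+|K|$\\
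\midrule
$\cW(a,b)$, $\cH_\lambda$ & $m\,|E_{a,b}(\F)[3]|$,\ \ $3$ or $9$ & $(q-1)|K|$\\
\bottomrule
\end{tabular}
\smallskip
\caption{Stabiliser orders. Here $\nu=q^2+q+1$ and $|K|=q^3(q^3-1)(q^2-1)$. For the last row, see Propositions~\ref{flex} and~\ref{noflex}.}\label{tab:stab}
\end{table}

\subsection*{Orbits $\cN_1$, $\cN_2$ and $\cN_7$}
The stabilisers of $\cN_1$ and $\cN_2$ are those of a line and of a point of $\PG(2,q)$. The stabiliser of $\cN_7^j$ is that of its triangle of base points. It is $(A^\times/\F^\times)\rtimes\operatorname{Aut}_\F(A)$, where $A=\F^3$, $\F\times\F_{q^2}$ or $\F_{q^3}$ for $j=1,2,3$ respectively.

\subsection*{Orbits $\cN_4$, $\cN_8$ and $\cN_9$}
Normalise the substitution so that $z\mapsto z$. For $\cN_8^\eps$ it fixes $R=(0,0,1)$, so $K_N$ is the isometry group of $g_\eps$. For $\cN_4$ and $\cN_9^\eps$, it is a similarity of $g$ fixing $R$, composed with one of the $q$ substitutions \eqref{transl} for which $a\,\partial_xg+b\,\partial_yg\in\la x\ra$. There are $(q-1)^2$ such similarities for $\cN_4$, and $2(q-1)$ for $\cN_9^\eps$.

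\subsection*{Orbits $\cN_3$, $\cN_5$ and $\cN_6$}
Here we may write $x\mapsto x$, $y\mapsto ry+sx$, $z\mapsto\sigma z+\ell$, with $r\sigma\ne0$ and $\ell\in L$. For $\cN_3$ the only condition is $\sigma=r^2$. In the other cases we need $x\ell\in N_0$, which leaves $q(q-1)$ pairs $(\sigma,\ell)$, and we need $N_0$ to be preserved. For $\cN_5$ the latter means $s=0$ if $q$ is odd, and is automatic if $q$ is even. For $\cN_5'$ it means $r=1$. For $\cN_6$ and $\cN_6'$ it means $s=0$ and $r^2=1$.

\subsection*{Orbits $\cN_{10}$ and $\cN_{11}$}
The stabilisers are the point stabilisers in the actions \eqref{nodal} and \eqref{cusp}. In \eqref{nodal}, $\gcd(3,q-\eps)$ maps of the first kind fix $\beta$. The same number of maps of the second kind fix $\beta$ if $\beta$ is a cube, and none do otherwise. In \eqref{cusp}, the condition is $3s=0$ for $b=0$, and it is $r=1$ for $b=1$ and $p=3$.

\subsection*{Orbits $\cN_{12},\dots,\cN_{17}$}
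The net $\cN_{12}$ is fixed by $K$. A substitution \eqref{KP} fixes $\cN_{13}$ if and only if $\det h=1$. It fixes $\cN_{14}$ if and only if $h(x)=x$ and $\ell\in\la x\ra$. The stabiliser of $\cN_{15}^j$ is the group of substitutions \eqref{transl}, extended by the centraliser of $\varphi$ in the symmetric group on $\{m_1,m_2,m_1+m_2\}$.

For $\cN_{16}$ and $\cN_{17}$, write $x\mapsto x$, $y\mapsto ry+sx+tz$, $z\mapsto\sigma z$. For $\cN_{16}$, the second form forces $\sigma=1$, and the third forces $r=1$ and $t=s^2+s$. For $\cN_{17}$, the second form forces $s=0$ and $\sigma=r^2$, and the third forces $r=1$ and $t=0$.

\medskip
This completes the proof of Theorem~\ref{main}. The last column of Table~\ref{tab:stab} gives a check on the classification. Its final entry follows from (LS), because Proposition~\ref{flex} shows that the smooth nets over $\F$ fall into $q-1$ classes over $k$. In every characteristic, the applicable entries add up to
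\[
q^9+q^8+2q^7+3q^6+3q^5+3q^4+3q^3+2q^2+q+1,
\]
which is the number of planes in $\PG(5,q)$.

\section{Splitting of the $G$-orbits}\label{sec:split}

The next lemma applies to subspaces of every dimension. The first step of its proof is taken from \cite[Section~3]{LP}.

\begin{La}\label{fixedline}
Let $W\le V_{\rm s}$ and $N=W^\perp$. If the $G$-orbit of $\PG(W)$ splits, then $N_k$ contains $\ell\ell'$ and $\ell\ell''$ for some linear forms with $\ell\ne0$ and $\ell',\ell''$ independent.
\end{La}

\begin{proof}
Transposition fixes $W$, so there is a subspace $AWB\le V_{\rm s}$ that is not $K$-equivalent to $W$. It is $K$-equivalent to $XW$, where $X=(B^\top)^{-1}A$, and so $X$ is not scalar. For all $M\in W$ we have $XM=MX^\top$, and the same identity holds for every polynomial in $X$.

Some polynomial in $X$ over $k$ has rank~$1$. Indeed, if the minimal polynomial of $X$ has degree $3$, omit one of its linear factors. If it has degree $2$, subtract from $X$ the eigenvalue whose eigenspace has dimension two. Write this matrix of rank~$1$ as $v_0v^\top$. Then $v_0(Mv)^\top$ is symmetric, so $Mv\in\la v_0\ra$, for all $M\in W$. By \eqref{pair}, $\ell_v\ell_w\in N_k$ for all $w\in v_0^\perp$.
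\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
The lemma excludes hyperplanes. For solids, it leaves only the pencils equivalent to $\la xy,xz\ra$ or $\la x^2,xy\ra$. The corresponding solids have $q+2$ and $q+1$ rational points of rank~$1$, so they are not $G$-equivalent.

Now let $N$ be a net whose $G$-orbit splits, and write $N_k=\la\ell\ell',\ell\ell'',f\ra$. The points with $\ell=f=0$ are base points. If there is only one base point $P$, then $f$ restricts to a square on the line $\ell=0$. The linear part at $P$ of every form in $N_k$ is then a multiple of $\ell$, so $\dim N_0\ge2$. Hence $N$ is among the nets labelled $1,\dots,9$.

The group $G$ preserves the numbers of points of rank~$1$ over $\F$ and over $k$. These numbers single out $\cN_1$ and each $\cN_7^j$, and they separate the two values of $\eps$ for $\cN_8$ and $\cN_9$. The group $G$ also preserves the cubic together with its points of rank~$1$.

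Among the nets with two base points, the cubic of $\cN_8^\eps$ is a conic and a line. The cubics of $\cN_4$ and $\cN_9^\eps$ are both $M_{11}M_{23}^2$, up to sign. The line $M_{11}=0$ contains a point of rank~$1$ for $\cN_4$, but not for $\cN_9^\eps$.

Among the nets with one base point, the cubic is zero for $\cN_2$ and a triple line for $\cN_3$. It is a double line and a line for $\cN_5$ and $\cN_5'$, and a conic and a line for $\cN_6$ and $\cN_6'$. Only these last two pairs remain. Their planes are
\[
\begin{bmatrix}0&X&0\\X&bX&Y\\0&Y&Z\end{bmatrix}\ (b=0,1;\ q\text{ even})
\qquad\text{and}\qquad
\begin{bmatrix}\gamma X&0&0\\0&X&Y\\0&Y&Z\end{bmatrix}\ (\gamma=1,\delta;\ q\text{ odd}).
\]
The first two are $G$-equivalent by adding the first row to the second. The last two are $G$-equivalent by scaling the first row.
\end{proof}

\section{Algebraically closed fields}\label{sec:closed}

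In characteristic zero, the following list recovers that of Wall \cite{Wall}.

\begin{Thm}
Let $\F$ be algebraically closed of characteristic $p\ge0$. The orbits of singular nets are represented exactly once by $\cN_1,\dots,\cN_6$, $\cN_7^1$, $\cN_8^+$, $\cN_9^+$, $\cN_{10}^+$ and $\cN_{11}$, together with
\begin{itemize}
\item the duals of $\cN_7^1$, $\cN_8^+$ and $\cN_{10}^+$, if $p\ne2$;
\item $\cN_{11}'$, if $p=3$;
\item $\cN_5'$, $\cN_{12}$, $\cN_{13}$, $\cN_{14}$, $\cN_{15}^1$, $\cN_{16}$ and $\cN_{17}$, if $p=2$.
\end{itemize}
There are thus $18$ such orbits if $p=2$, $15$ if $p=3$, and $14$ otherwise. If $p\ne2$, the orbits of smooth nets are represented exactly once by $\cW(0,1)$ and the nets $\cW(1,t)$ with $t\ne0,\frac14$. If $p=2$, they are represented exactly once by the nets $\cW(0,b)$ with $b\ne0$.
\end{Thm}

\begin{proof}
Follow Section~\ref{sec:orbits} up to and including Proposition~\ref{flex}, reading ``$q$ even'' as $p=2$ and ``$q$ odd'' as $p\ne2$. Every point and line is now rational, so only $j=1$ and $\eps=+1$ occur, and every smooth cubic has a rational flex. Every element of $\F^\times$ is a square, and every element of $J_+\cong\F^\times$ is a cube, so $\cN_6'$ and $\cN_{10}'$ do not occur. Finally, the maps $r\mapsto r^4$ and $s\mapsto s^2+s$ are surjective, which gives the stated smooth nets.
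\end{proof}

\section{Linear systems of conics in $\PG(2,q)$}\label{sec:systems}

Annihilation matches the linear systems of conics with the subspaces of $\PG(5,q)$, in every characteristic. There are $4$ orbits of points and $4$ of hyperplanes. There are $15$ orbits of lines \cite{LP}, and $15$ of solids, by duality for $q$ odd and by \cite{ALP} for $q$ even. Theorem~\ref{main} supplies the missing dimension.

\begin{Cor}
Up to projective equivalence there are exactly $n(q)$ nets of conics in $\PG(2,q)$, and exactly $n(q)+38$ linear systems of conics of projective dimension $0,1,2,3$ or $4$.
\end{Cor}

For example, the planes over the fields of orders $2,3,4,5,7,8$ and $9$ have $28$, $30$, $34$, $38$, $42$, $46$ and $50$ classes of nets respectively.

\begin{thebibliography}{99}

\bibitem{AEI} N. Abdallah, J. Emsalem and A. Iarrobino, Nets of conics and associated Artinian algebras of length 7, arXiv:2110.04436.

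\bibitem{AL1} N. Alnajjarine and M. Lavrauw, A classification of planes intersecting the Veronese surface over finite fields of even order, arXiv:2209.08354.

\bibitem{AL2} N. Alnajjarine and M. Lavrauw, Nets of conics containing a double line in $\PG(2,q)$, $q$ even, arXiv:2509.03840.

\bibitem{ALP} N. Alnajjarine, M. Lavrauw and T. Popiel, Solids in the space of the Veronese surface in even characteristic, \emph{Finite Fields Appl.} \textbf{83} (2022); arXiv:2104.11373.

\bibitem{Beauville} A. Beauville, Determinantal hypersurfaces, \emph{Michigan Math. J.} \textbf{48} (2000) 39--64.

\bibitem{BH} M. Bhargava and W. Ho, Coregular spaces and genus one curves, \emph{Camb. J. Math.} \textbf{4} (2016) 1--119.

\bibitem{Campbell} A. D. Campbell, Nets of conics in the Galois fields of order $2^n$, \emph{Bull. Amer. Math. Soc.} \textbf{34} (1928) 481--489.

\bibitem{Hirschfeld} J. W. P. Hirschfeld, \emph{Projective geometries over finite fields}, 2nd ed., Oxford University Press, 1998.

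\bibitem{II} Y. Ishitsuka and T. Ito, The local-global principle for symmetric determinantal representations of smooth plane curves in characteristic two, arXiv:1412.8343.

\bibitem{LP} M. Lavrauw and T. Popiel, The symmetric representation of lines in $\PG(\F^3\otimes\F^3)$, \emph{Discrete Math.} \textbf{343} (2020) 111775.

\bibitem{LPS} M. Lavrauw, T. Popiel and J. Sheekey, Nets of conics of rank one in $\PG(2,q)$, $q$ odd, \emph{J. Geom.} \textbf{111} (2020); arXiv:2003.06275.

\bibitem{LPS2} M. Lavrauw, T. Popiel and J. Sheekey, Combinatorial invariants for nets of conics in $\PG(2,q)$, \emph{Des. Codes Cryptogr.} \textbf{90} (2022) 2021--2067.

\bibitem{MT} G. Malle and D. Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge University Press, 2011.

\bibitem{Schoof} R. Schoof, Nonsingular plane cubic curves over finite fields, \emph{J. Combin. Theory Ser. A} \textbf{46} (1987) 183--211.

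\bibitem{Silverman} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem{Wall} C. T. C. Wall, Nets of conics, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{81} (1977) 351--364.

\bibitem{Wilson} A. H. Wilson, The canonical types of nets of modular conics, \emph{Amer. J. Math.} \textbf{36} (1914) 187--210.

\end{thebibliography}

\end{document}
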